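\documentclass{amsart}
\usepackage{amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Schwartz{{\mathcal S}}
\newcommand\En{{\mathcal E}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mollified energies and cubic NLS]{Mollified energies and rough solutions
of the cubic nonlinear Schr\"odinger equation on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colliander, Keel, Staffilani, Takaoka
and Tao that $i\partial_t u+\Delta u=|u|^2u$ is globally well-posed in
$H^s(\R^2)$ for $s>1/2$. We track the energy of the mollified solution, averaged
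over the scale of mollification. Its increment is controlled by Taylor's formula
and the linear $L^4$ Strichartz estimate, with no analysis of frequency
interactions. This bounds the $H^s$ norm by a power of the spacetime $L^4$ norm.
An interaction Morawetz estimate, whose proof is included, gives a bound in the
opposite direction, and the two together imply the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{nls}
\left\{
\begin{array}{l}
i\partial_t u+\Delta u=F(u):=|u|^2u,\\
u(0,x)=u_0(x)\in H^s(\R^2)
\end{array}
\right.
\end{equation}
for the defocusing cubic nonlinear Schr\"odinger equation in the plane. We use
the unitary Fourier transform, and write
$\|f\|_{H^s}:=\|\langle\xi\rangle^s\hat f\|_{L^2}$ with
$\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. A solution on $[0,T]$ is called
\emph{classical} if it lies in $C^\infty([0,T];\Schwartz(\R^2))$.

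For $s>0$ the problem is locally well-posed, for a time that depends only on an
upper bound for $\|u_0\|_{H^s}$, and Schwartz data give classical solutions
\cite{CW}, \cite{Caz}, \cite{Tao}. By approximation of the data and reversal of
time, global well-posedness is therefore a consequence of the \emph{a priori
bound}
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\|u(t)\|_{H^s}\le C(s,A,T)
\end{equation}
for all $A,T>0$ and all classical solutions on $[0,T]$ with
$\|u_0\|_{H^s}\le A$. Such solutions conserve the mass $\|u(t)\|_{L^2}^2$ and
the energy
$$E(u):=\int_{\R^2}\frac12|\nabla u|^2+\frac14|u|^4\,dx.$$
This settles \eqref{apriori} for $s=1$, but for $s<1$ the energy is not
controlled by the data.

Bourgain \cite{Bo} was the first to go below $s=1$, reaching $s>3/5$ by splitting
the data into high and low frequencies. Colliander, Keel, Staffilani, Takaoka
and Tao reached $s>4/7$ in \cite{CKSTT-mrl} with the $I$-method, which studies
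$E(Iu)$ for a smoothing Fourier multiplier $I$. In \cite{CKSTT-res} they added a
correction term to $E(Iu)$, treated the resonant interactions by an angular
refinement of the bilinear Strichartz estimate in $X^{s,b}$ spaces, and obtained
the following result.

\begin{theorem}[Main theorem]\label{main}
If $s>1/2$, then \eqref{apriori} is valid, and hence \eqref{nls} is globally
well-posed in $H^s(\R^2)$. For $1/2<s<1$ one may take
$$C(s,A,T)=C(s,A)\,(1+T)^{\frac{s(1-s)}{5s-2}}.$$
\end{theorem}

(The exponent of $1+T$ in \cite{CKSTT-res} is the larger number
$\frac{s(1-s)}{4s-2}+\varepsilon$.) Fang and Grillakis \cite{FG} independently
obtained global well-posedness for $s\ge1/2$ by combining the $I$-method with an
interaction Morawetz estimate. That approach was extended to $s>2/5$ in
\cite{CGT1}, to $s>1/3$ in \cite{CR}, and to $s>1/4$ in \cite{Do1}. Dodson
\cite{Do2} then proved global well-posedness and scattering in $L^2$. Wang
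\cite{Wang} has recently reproved Dodson's theorem by a bootstrap involving a
modified energy and bilinear virial estimates for frequency-localized pieces of
the solution. Thus much more than Theorem \ref{main} is known, and our
contribution is only the proof.

Our proof replaces $E(Iu)$ by the average
$$\int_0^r E(\phi_h*u)\,h^{1-2s}\,dh,$$
where $\phi_h$ is a standard mollifier. The function $\phi_h*u$ is an average of
translates of $u$. These are exact solutions lying close to one another, so
their average solves \eqref{nls} up to an error which is quadratic in the
differences $u(t,x-y)-u(t,x)$. The differences are controlled by the Lipschitz
continuity of the flow in $L^2$, and the integration in $h$ closes the estimate.
For $s<1$ the only dispersive estimate used is the linear $L^4$ Strichartz
inequality. There are no Littlewood--Paley decompositions, $X^{s,b}$ spaces,
bilinear Strichartz estimates, multilinear symbols or correction terms, and
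there is no rescaling or continuity argument.

Several ingredients come from earlier work. The plan of bounding an energy
increment on intervals where a spacetime norm is small, and counting those
intervals with an interaction Morawetz estimate, is that of \cite{CKSTT-cpam}
and \cite{FG}. The Morawetz estimate we use is due to Colliander, Grillakis and
Tzirakis \cite{CGT1}, \cite{CGT2} and to Planchon and Vega \cite{PV}; our proof
of it follows \cite{PV}. The quadratic bound for the mollification error goes
back to the work of Constantin, E and Titi \cite{CET} on Onsager's conjecture;
see \cite{BGSTW} for general nonlinearities. Integrating over a scale parameter
to recover a Sobolev norm is familiar from integrable equations \cite{KVZ},
\cite{KT}. Energy increments were estimated with linear Strichartz estimates
alone in \cite{VZ}, and a modified energy on the hyperbolic plane is treated in
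physical space in \cite{Gav}.

The closest precedent that we know for our energy estimate is the work of Ma,
Miao, Song and Zheng \cite{MMSZ} in dimensions $d\ge3$. They take $I$ to be a
convex combination of heat operators, and exploit the same Taylor cancellation
at each scale. Since they work with the energy of an average, they also need a
gradient bound for the error, a second commutator estimate coupling different
scales, and Strichartz bounds for $\nabla Iu$. Taking the average of the
energies instead removes all three steps.

\section{Setting up the argument}

Fix $A\ge1$, $T>0$, and a classical solution $u$ on $[0,T]$ with
$\|u_0\|_{H^s}\le A$. By conservation of mass, $\|u(t)\|_{L^2}\le A$ for all
$t$. Constants implicit in $\lesssim$ and $\sim$ may depend on $s$ and $A$, but
not on $u$, $T$ or any other parameter. We study the two finite quantities
$$X:=\sup_{0\le t\le T}\|u(t)\|_{H^s},\qquad
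S:=\int_0^T\!\!\int_{\R^2}|u|^4\,dx\,dt.$$

Besides the local theory recalled above, we quote the following classical facts.
\begin{itemize}
\item (Strichartz estimate; see \cite{Caz}, \cite{Tao}) If
$i\partial_tw+\Delta w=G$ on $J\times\R^2$, where $J=[a,b]$, then
\begin{equation}\label{str}
\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^4_{t,x}}
\le C\bigl(\|w(a)\|_{L^2}+\|G\|_{L^{4/3}_{t,x}}\bigr),
\end{equation}
with spacetime norms on $J\times\R^2$ and $C$ absolute.
\item (Gagliardo--Nirenberg inequalities) On $\R^2$,
\begin{equation}\label{gn}
\|f\|_{L^4}^4\lesssim\|f\|_{L^2}^2\|\nabla f\|_{L^2}^2,\qquad
\|f\|_{L^\infty}^2\lesssim\|f\|_{L^2}\|\Delta f\|_{L^2}.
\end{equation}
\item (Restriction to a half-plane \cite{Str}) For $0\le\sigma<1/2$ and
$c\in\R$,
\begin{equation}\label{half}
\|1_{\{x_1>c\}}f\|_{H^\sigma}\le C(\sigma)\|f\|_{H^\sigma}.
\end{equation}
\item (Fractional Leibniz rule \cite{GO}; needed only when $s\ge1$) For $s>0$,
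\begin{equation}\label{leib}
\|\langle\nabla\rangle^sF(f)\|_{L^{4/3}}
\lesssim\|f\|_{L^4}^2\|\langle\nabla\rangle^sf\|_{L^4}.
\end{equation}
\end{itemize}

The main theorem comes from two estimates, which bound each of $X$ and $S$ in
terms of the other.

\begin{theorem}[Polynomial persistence of regularity]\label{growth}
If $0<s<1$, then
$$X\lesssim(1+S)^{1-s}.$$
\end{theorem}

\begin{proposition}[Interaction Morawetz estimate]\label{mor}
If $1/2<s<1$, then
$$S\lesssim T^{1/3}X^{\frac2{3s}}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{growth} and
Proposition \ref{mor}]
First let $1/2<s<1$. Substituting one estimate into the other gives
$$1+S\lesssim(1+T)^{1/3}(1+S)^{\frac{2(1-s)}{3s}}.$$
Since $S$ is finite and $1-\frac{2(1-s)}{3s}=\frac{5s-2}{3s}>0$, it follows that
\begin{equation}\label{sbound}
1+S\lesssim(1+T)^{\frac{s}{5s-2}}.
\end{equation}
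Theorem \ref{growth} now gives $X\lesssim(1+T)^{\frac{s(1-s)}{5s-2}}$, as
claimed.

Now let $s\ge1$. As $\|u_0\|_{H^{3/4}}\le A$, the case already proved bounds $S$
in terms of $A$ and $T$. Split $[0,T]$ into $O(1+S)$ intervals on each of which
$\|u\|_{L^4_{t,x}}$ is sufficiently small in terms of $s$. On each of them apply
\eqref{str} to $\langle\nabla\rangle^su$, and use \eqref{leib} to absorb the
nonlinear term. The $H^s$ norm grows by at most a factor $C(s)$ on each
interval, and \eqref{apriori} follows.
\end{proof}

\begin{remark}
The argument just used for $s\ge1$ bounds $X$ by an exponential of $S$, which is
too weak to combine with Proposition \ref{mor}. The point of Theorem
\ref{growth} is that the energy turns this exponential into a small power.
\end{remark}

\begin{remark}
Like \cite{FG} and \cite{CGT1}, we use the defocusing sign in the Morawetz
estimate. We therefore do not recover the extension to the focusing equation
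below the ground state mass that is noted in \cite{CKSTT-res}. Nor do we reprove
the sharper almost conservation law of that paper, which is not needed here.
\end{remark}

Theorem \ref{growth} is proved in Sections \ref{sec:con}--\ref{sec:acl}, and
Proposition \ref{mor} in Section \ref{sec:mor}.

\section{Construction of the averaged energy}\label{sec:con}

In this section and the next two, $0<s<1$. Fix a radial, non-negative
$\phi\in C_c^\infty(\R^2)$, supported in the unit disc, with $\int\phi=1$. Write
$$\phi_h(y):=h^{-2}\phi(y/h),\qquad \delta_yf(x):=f(x-y)-f(x).$$
For $r>0$ and $f\in\Schwartz(\R^2)$ we define the \emph{averaged energy}
\begin{equation}\label{def}
\En_r(f):=\int_0^rE(\phi_h*f)\,h^{1-2s}\,dh.
\end{equation}
We call an interval $J\subset[0,T]$ \emph{short} if
$\|u\|_{L^4(J\times\R^2)}\le\eta$, where $0<\eta\le1$ is an absolute constant
to be fixed in Lemma \ref{diff}. We need two properties of $\En_r$.

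\begin{proposition}[Fixed-time bounds]\label{fixed}
Let $r>0$, and let $f\in\Schwartz(\R^2)$ satisfy $\|f\|_{L^2}\le A$. Then
\begin{align}
\En_r(f)&\lesssim\|f\|_{H^s}^2,\label{f1}\\
\|\delta_yf\|_{L^2}&\lesssim h^s\,\En_r(f)^{1/2}
\qquad\text{whenever }|y|\le h\le r,\label{f2}\\
\|f\|_{H^s}^2&\lesssim1+\En_r(f)+\bigl(r^{2s-2}\En_r(f)\bigr)^s.\label{f3}
\end{align}
\end{proposition}

\begin{proposition}[Almost conservation law]\label{acl}
There is a constant $C_1=C_1(s,A)>0$ such that, for every short interval
$[a,b]$, every $t\in[a,b]$ and every $r>0$,
$$|\En_r(u(t))-\En_r(u(a))|\le C_1r^s\,\En_r(u(a))^{3/2}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{growth} assuming Propositions \ref{fixed}
and \ref{acl}]
Divide $[0,T]$ into $n\lesssim1+S$ consecutive short intervals. By \eqref{f1}
there is a constant $B=B(s,A)>0$ with $\En_r(u_0)\le B$ for all $r$. Choose $r$
so that
$$C_1r^s(2B)^{3/2}=B/n.$$
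Then $r^{-s}\sim n$. By Proposition \ref{acl} and induction on $k$, we have
$\En_r(u(t))\le(1+k/n)B\le2B$ throughout the $k$-th interval, for
$1\le k\le n$. Hence \eqref{f3} gives
$$X^2\lesssim1+r^{-2s(1-s)}\lesssim n^{2(1-s)}\lesssim(1+S)^{2(1-s)}.\qedhere$$
\end{proof}

\section{The fixed-time bounds}

We prove Proposition \ref{fixed}. Since $\|\phi_h*f\|_{L^2}\le A$, the first
inequality in \eqref{gn} shows that
$E(\phi_h*f)\sim\|\nabla\phi_h*f\|_{L^2}^2$. Plancherel's theorem and the
substitution $\tau=h|\xi|$ give
$$\En_r(f)\sim\int_{\R^2}|\xi|^{2s}
\Bigl(\int_0^{r|\xi|}|\hat\phi(\tau,0)|^2\,\tau^{1-2s}\,d\tau\Bigr)
|\hat f(\xi)|^2\,d\xi.$$
Now $\hat\phi$ is a Schwartz function, $\hat\phi(0)\ne0$, and $s<1$. Therefore
\begin{equation}\label{equiv}
\En_r(f)\sim\int_{\R^2}|\xi|^{2s}\min(1,r|\xi|)^{2-2s}\,|\hat f(\xi)|^2\,d\xi.
\end{equation}
This implies \eqref{f1}. It also implies \eqref{f2}, because for
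$|y|\le h\le r$ we have
$$|e^{-iy\cdot\xi}-1|^2\le4\min(1,h|\xi|)^2
\le4(h|\xi|)^{2s}\min(1,r|\xi|)^{2-2s}.$$
Finally, \eqref{equiv} gives
$\int_{|\xi|>1/r}|\xi|^{2s}|\hat f|^2\lesssim\En_r(f)$, and together with
H\"older's inequality it gives
$$\int_{|\xi|\le1/r}|\xi|^{2s}|\hat f|^2
\le A^{2-2s}\Bigl(\int_{|\xi|\le1/r}|\xi|^2|\hat f|^2\Bigr)^s
\lesssim\bigl(r^{2s-2}\En_r(f)\bigr)^s.$$
Adding these two bounds to the mass yields \eqref{f3}.\qed

\section{Proof of the almost conservation law}\label{sec:acl}

Let $J=[a,b]$ be a short interval. All spacetime norms in this section are taken
on $J\times\R^2$. We begin with the usual $L^2$ stability estimate, applied to
$u$ and one of its translates.

\begin{lemma}[Difference estimate]\label{diff}
If $\eta$ is small enough, then for all $y\in\R^2$,
$$\|\delta_yu\|_{L^\infty_tL^2_x}+\|\delta_yu\|_{L^4_{t,x}}
\lesssim\|\delta_yu(a)\|_{L^2}.$$
\end{lemma}

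\begin{proof}
We have $(i\partial_t+\Delta)\delta_yu=\delta_yF(u)$ and
$|\delta_yF(u)|\lesssim(|u|^2+|u(\cdot-y)|^2)|\delta_yu|$. By H\"older's
inequality,
$\|\delta_yF(u)\|_{L^{4/3}_{t,x}}\le C\eta^2\|\delta_yu\|_{L^4_{t,x}}$ with $C$
absolute. Apply \eqref{str} and absorb this term into the left-hand side.
\end{proof}

The main step is the following estimate at a single scale.

\begin{lemma}[Energy increment at one scale]\label{one}
Let $h>0$, and put $v:=\phi_h*u$ and
$\omega:=\sup_{|y|\le h}\|\delta_yu(a)\|_{L^2}$. Then
$$|E(v(t))-E(v(a))|\lesssim h^{-2}\omega^3\qquad\text{for all }t\in J.$$
\end{lemma}

\begin{proof}
Mollifying \eqref{nls} gives $i\partial_tv=G+R$, where
$$G:=-\Delta v+F(v),\qquad R:=\phi_h*F(u)-F(v).$$
Consequently
$$\frac d{dt}E(v)=\Re\int_{\R^2}\overline G\,\partial_tv\,dx
=\Im\int_{\R^2}\overline G\,R\,dx,$$
and by H\"older's inequality it is enough to show that
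\begin{equation}\label{goal}
\|R\|_{L^{4/3}_{t,x}}\lesssim\omega^2,\qquad
\|G\|_{L^4_{t,x}}\lesssim h^{-2}\omega.
\end{equation}

To estimate $R$, put $w_y(t,x):=u(t,x-y)-v(t,x)$. Then
$$R=\int\bigl(F(v+w_y)-F(v)\bigr)\phi_h(y)\,dy,\qquad
\int w_y\,\phi_h(y)\,dy=0.$$
In the expansion
$$F(v+w)-F(v)=\bigl(2|v|^2w+v^2\overline w\bigr)
+\bigl(2v|w|^2+\overline vw^2+|w|^2w\bigr),$$
the first group is linear in $(w,\overline w)$, so it integrates to zero. This
leaves the pointwise bound
$$|R|\le\int(3|v|+|w_y|)\,|w_y|^2\,\phi_h(y)\,dy.$$
Since $J$ is short, $\|v\|_{L^4_{t,x}}\le1$ and $\|w_y\|_{L^4_{t,x}}\le2$. Also
$w_y=\delta_yu-\int\delta_zu\,\phi_h(z)\,dz$, so Lemma \ref{diff} gives
$\|w_y\|_{L^4_{t,x}}\lesssim\omega$ for $|y|\le h$. The bound for $R$ in
\eqref{goal} now follows from the inequalities of Minkowski and H\"older.

To estimate $G$, note that $\Delta\phi_h$ has mean zero and $L^1$ norm
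$O(h^{-2})$. Thus $\Delta v=\int\delta_yu\,\Delta\phi_h(y)\,dy$, and Lemma
\ref{diff} gives
$$\|\Delta v\|_{L^\infty_tL^2_x}+\|\Delta v\|_{L^4_{t,x}}\lesssim h^{-2}\omega.$$
By the second inequality in \eqref{gn} and the mass bound,
$$\|F(v)\|_{L^4_{t,x}}\le\|v\|_{L^\infty_{t,x}}^2\|v\|_{L^4_{t,x}}
\lesssim\|\Delta v\|_{L^\infty_tL^2_x}\lesssim h^{-2}\omega.$$
This proves \eqref{goal}.
\end{proof}

The energy at scale $h$ does not control $\omega$, since it barely sees
frequencies far above $1/h$. The averaged energy does: for $h\le r$, \eqref{f2}
says that $\omega\lesssim h^s\En_r(u(a))^{1/2}$. Integrating Lemma \ref{one}
against $h^{1-2s}\,dh$, we obtain
$$|\En_r(u(t))-\En_r(u(a))|\lesssim\En_r(u(a))^{3/2}\int_0^rh^{s-1}\,dh
\lesssim r^s\,\En_r(u(a))^{3/2}.$$
This is Proposition \ref{acl}, so Theorem \ref{growth} is proved.

\section{Proof of the interaction Morawetz estimate}\label{sec:mor}

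Let $1/2<s<1$. Differentiating and using \eqref{nls}, one finds the local
conservation laws for mass and momentum:
\begin{gather*}
\partial_t|u|^2+\nabla\cdot2\Im(\overline u\nabla u)=0,\\
\partial_t\,2\Im(\overline u\,\partial_1u)
+\partial_1\bigl(4|\partial_1u|^2+|u|^4-\Delta|u|^2\bigr)
+\partial_2\,4\Re(\partial_1\overline u\,\partial_2u)=0.
\end{gather*}
Following \cite{PV}, we integrate out $x_2$. The functions of $(t,x_1)$ given by
$$\rho:=\int|u|^2\,dx_2,\quad p:=\int2\Im(\overline u\,\partial_1u)\,dx_2,\quad
q:=\int\bigl(4|\partial_1u|^2+|u|^4\bigr)\,dx_2$$
are Schwartz in $x_1$ and satisfy
$$\partial_t\rho+\partial_1p=0,\qquad
\partial_tp+\partial_1(q-\partial_1^2\rho)=0,\qquad p^2\le\rho q,$$
the last by Cauchy--Schwarz. Define
$$g(t,x_1):=\int_{-\infty}^{x_1}\rho(t,c)\,dc,\qquad M(t):=\int_\R g\,p\,dx_1.$$
Since $\partial_tg=-p$ and $\partial_1g=\rho$, integration by parts gives
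\begin{equation}\label{mono}
M'(t)=\int_\R\bigl(-p^2+\rho q+(\partial_1\rho)^2\bigr)\,dx_1
\ge\int_\R(\partial_1\rho)^2\,dx_1.
\end{equation}

Next we bound $M$. By Fubini's theorem,
$$M(t)=\int_\R\rho(t,c)
\Bigl(2\Im\int_{\R^2}1_{\{x_1>c\}}\,\overline u\,\partial_1u\,dx\Bigr)dc.$$
We have $\int\rho\,dc\le A^2$. Since $0<1-s<1/2<s$, we may use \eqref{half} with
$\sigma=1-s$, and then interpolate $H^{1-s}$ between $L^2$ and $H^s$, to get
$$|M(t)|\lesssim\|u(t)\|_{H^{1-s}}\|\partial_1u(t)\|_{H^{s-1}}
\lesssim X^{\frac{1-s}s}X=X^{1/s}.$$

Let $\mu(t,\xi)$ be the spatial Fourier transform of $|u|^2$. The Fourier
transform of $\rho$ in $x_1$ is a constant multiple of $\mu(t,(\zeta,0))$. So
integrating \eqref{mono} in time yields
$$\int_0^T\!\!\int_\R\zeta^2|\mu(t,\zeta\theta)|^2\,d\zeta\,dt\lesssim X^{1/s}$$
for $\theta=(1,0)$. The equation and the norms are invariant under rotations, so
the same bound holds for every unit vector $\theta$. Integrating in $\theta$ and
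using polar coordinates, we obtain
$$\int_0^T\!\!\int_{\R^2}|\xi|\,|\mu(t,\xi)|^2\,d\xi\,dt\lesssim X^{1/s}.$$
We use this for $|\xi|>L$, and the mass bound $|\mu|\le A^2$ for $|\xi|\le L$.
By Plancherel's theorem,
$$S=\int_0^T\!\!\int_{\R^2}|\mu|^2\,d\xi\,dt\lesssim TL^2+L^{-1}X^{1/s}$$
for every $L>0$. We may assume $X>0$, and the choice $L^3=X^{1/s}/T$ gives
$S\lesssim T^{1/3}X^{2/(3s)}$. Proposition \ref{mor} is established, and with it
Theorem \ref{main}.

\end{document}
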